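\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm,parskip}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Uniform collusion with endogenous exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players choose the exploration rates of Q-learning algorithms, which then play a social dilemma forever. Conjeaud (2023) showed that the pure equilibria of this game pay more than static competition, but gave no lower bound on the excess. I prove one. In every prisoner's dilemma, and in generic dilemmas without a first-mover advantage, the collusion index of all pure equilibria exceeds a positive constant that is the same for all small learning rates $\alpha$. The reason is a gap: in equilibrium, either nobody explores or somebody explores at a rate above a fixed threshold. When the larger rate $\eps$ is positive and below this threshold, the algorithms deliberately leave the competitive action with long-run frequency at most $\eps^{\theta/\alpha}$, for a constant $\theta>0$. The gap can close when $\alpha=1$. I also extend the qualitative theorem to coarse correlated equilibria, to any number of asymmetric players and, under conditions, to algorithms with memory.
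\end{abstract}

\section{Introduction}

A firm that hands its prices to a learning algorithm still decides how much the algorithm experiments. Conjeaud (2023) \cite{conjeaud} models this decision as a game and shows that its pure equilibria are collusive: both players earn strictly more than in the competitive equilibrium of the one-shot game. The argument is that an algorithm which never explores ends up playing competitively and profits from its rival's experiments.

That profit is proportional to the rival's exploration rate. The argument therefore allows equilibria in which both rates are tiny and payoffs are as close to competitive as one likes. Such profiles are natural candidates, because low exploration is where Q-learning algorithms are known to cooperate in the limit of slow learning \cite{bm}. Excluding them requires long-run payoffs when \emph{both} algorithms explore, which \cite{conjeaud} obtains only by simulation.

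This paper excludes them in a class of games that contains all prisoner's dilemmas and, on suitable grids, first- and second-price auctions. There is a threshold $\eps_0$, independent of the learning rate $\alpha$ as long as $\alpha$ is small, such that in every pure equilibrium other than $(0,0)$ some player explores at a rate above $\eps_0$. Collusion is then bounded away from zero, uniformly over pure equilibria and small learning rates. For each small $\alpha$, a positive bound also holds for each player separately and for all mixed equilibria. These statements form Theorem \ref{main}. They rest on a bound on the frequency of cooperation under low exploration (Theorem \ref{rare}). A restriction on $\alpha$ is needed: for $\alpha=1$, I construct strict equilibria with arbitrarily little exploration and arbitrarily little collusion.

I also widen the scope of the qualitative result (Theorem \ref{general}). It holds for coarse correlated equilibria, for $N$ asymmetric players, and for algorithms with memory when the discount factor is at most $1/2$ or the opponents explore. It needs one nondegeneracy condition, which is missing from the original statement.

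Section \ref{lit} discusses earlier work and Section \ref{model} sets up the model. Section \ref{eq} contains the uniform bound, Section \ref{ext} the extensions, and Section \ref{conc} the questions left open. The longer proofs are in the appendices.

\section{Related literature}\label{lit}

The two-stage game, and the use of the greedy algorithm as a deviation, are due to Conjeaud (2023) \cite{conjeaud}. I also borrow two of his tools: the second highest Q-value of a greedy algorithm never rises, and summing its updates bounds its average payoff. Without discounting, the greedy algorithm is the choice rule of Sarin and Vahid (1999) \cite{sv}, who showed that it selects maxmin actions. Other games of algorithm design have been studied, mainly numerically, by Compte (2023) \cite{compte}, Carissimo et al.\ (2025) \cite{carissimo} and Luo et al.\ (2026) \cite{luo}.

For given parameters, two limits have been analyzed. Banchio and Mantegazza (2022) \cite{bm} let the learning rate vanish and find that low exploration sustains cooperation in the prisoner's dilemma, through \emph{spontaneous coupling}. Waltman and Kaymak (2007) \cite{wk}, Dolgopolov (2024) \cite{dolgopolov} and Xu and Zhao (2026) \cite{xz} fix the learning rate, work with finitely many Q-values and let exploration vanish. They find that only competition is stochastically stable. The closest of these papers is \cite{xz}, which covers a class of Bertrand-style games and announces an extension to Cournot and smooth Bertrand competition. Its key observation is that price wars erode the Q-values of low actions, and the last step of my Appendix \ref{steer} is a quantitative form of that idea. Comparing the time needed to enter a set with the time needed to leave it follows Ellison (2000) \cite{ellison}.

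Theorem \ref{rare} adds three things to these results. Q-values are real numbers, the ratio of the two exploration rates is unrestricted, and the exploration threshold does not shrink with the learning rate. The last point shows that, at a fixed low exploration rate, spontaneous coupling occupies an exponentially small share of the long run as $\alpha\to0$.

Algorithms with memory are those simulated by Calvano et al.\ (2020) \cite{calvano}. Bertrand et al.\ (2023) \cite{bertrand} and Liu et al.\ (2026) \cite{liu} give conditions under which they cooperate in the prisoner's dilemma, with exogenous exploration.

\section{The model}\label{model}

\subsection{One-shot game}

Players $A$ and $B$ have actions $1,\dots,K$, with $K\ge2$. Playing $a$ against $b$ pays $u(a,b)$. As in \cite{conjeaud}, the game $G_0$ belongs to $\mathcal G$ if $u(a,a)$ is strictly increasing in $a$, $u(a,b)$ is nondecreasing in $b$, and $(1,1)$ is a strict Nash equilibrium. I normalize payoffs so that $u(1,1)=0$ and $|u|\le1$. Let $\Delta$ be the smallest distance between two distinct payoff values, and put
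\[
\phi=\frac1K\sum_b u(1,b),\qquad \psi=-\frac1K\sum_a u(a,1)\ge\frac\Delta2 .
\]
At the competitive profile, $\phi$ is the gain from an experiment by the rival and $\psi$ is the cost of one's own. Section \ref{eq} uses two more assumptions.

\begin{assumption}[no first-mover advantage]\label{A1}
If $b$ is a best response to $a$, then $u(a,b)\le0$.
\end{assumption}

\begin{assumption}[no coincidence]\label{A2}
If $u(a,b)>0$ and $u(b,a)\ge0$, then $u(b',a')\ne u(b,a)$ for all $a'$ and all $b'\ne b$.
\end{assumption}

Assumption \ref{A1} makes $1$ the best response to $2$. Hence $u(1,K)\ge u(2,2)>0$ and $\phi>0$. Assumption \ref{A2} holds whenever the payoffs are pairwise distinct.

\textbf{Example 1 (prisoner's dilemma).} Every prisoner's dilemma satisfies both assumptions. So does every game in $\mathcal G$ with distinct payoffs in which action $1$ is dominant.

\textbf{Example 2 (auctions).} Two bidders have the same valuation, and action $k$ bids $k+\vartheta$ ticks below it, where $0<\vartheta<1$. Both assumptions hold under the first-price rule and under the second-price rule. More generally, all the games of \cite{xz} satisfy Assumption \ref{A1}.

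Assumption \ref{A1} fails for the first-price auction with $\vartheta=0$ and for logit Bertrand competition on a fine grid. These two games are covered by Section \ref{ext} only.

\subsection{Q-learning}

Fix a learning rate $\alpha\in(0,1]$ and a discount factor $\gamma\in[0,1)$, and let $\beta=\alpha(1-\gamma)$. I work with the \emph{values} $q_i(a)=(1-\gamma)Q_i(a)$ and write $v_i=\max_a q_i(a)$. In each period, algorithm $i$ \emph{explores} with probability $\eps_i$, drawing an action uniformly. Otherwise it plays a \emph{greedy} action, one of value $v_i$, with ties broken uniformly. If it plays $a$ and receives $r$, only $q_i(a)$ changes. Its new value is
\begin{equation}\label{upd}
(1-\alpha)q_i(a)+\alpha\big[(1-\gamma)r+\gamma v_i\big]
=q_i(a)+\beta(r-v_i)+\alpha\big(v_i-q_i(a)\big).
\end{equation}
The initial values follow a fixed law with full support on the product of the intervals\footnote{The formula displayed in \cite{conjeaud} takes the minimum over both actions. The proofs there use the lower bound given here.}
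\[
I_a=\Big[\min_b u(a,b),\ (1-\gamma)\max_b u(a,b)+\gamma\max u\Big].
\]
A \emph{state} is a pair $(q_A,q_B)$ with $|q_i(a)|\le1$ and $q_i(1)\ge0$. The update preserves these inequalities, so $v_i\ge0$ at all times.

\subsection{The two-stage game}

The players simultaneously choose $\eps_A,\eps_B\in[0,1]$. Player $i$ receives $\Pi_i(\eps_A,\eps_B)$, the expected limit inferior of the average payoff of his algorithm. A profile is \emph{collusive} if both payoffs are positive. Its \emph{collusion index} is $\mathrm{CI}=(\Pi_A+\Pi_B)/(2u(K,K))$.

Let $\pi_0>0$ be $u(K,K)$ times the probability that initially $q_i(a)<\min\{q_i(K),u(K,K)\}$ for both $i$ and all $a\ne K$. It does not depend on $\alpha$.

\section{Collusion in equilibrium}\label{eq}

Throughout this section, $G_0\in\mathcal G$ satisfies Assumptions \ref{A1} and \ref{A2}.

\begin{theorem}\label{main}
There are $\alpha_0,\eps_0>0$, depending only on $K,\Delta,\gamma$, such that the following holds for every $\alpha\le\alpha_0$.
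\begin{enumerate}
\item[(i)] Every pure Nash equilibrium other than $(0,0)$ has $\max(\eps_A,\eps_B)>\eps_0$. Every pure Nash equilibrium has
\[
\mathrm{CI}\ge\frac{\min(2\pi_0,\phi\eps_0)}{2u(K,K)}.
\]
\item[(ii)] There is $c_\alpha>0$ such that each player earns at least $c_\alpha$ in every Nash equilibrium, pure or mixed.
\end{enumerate}
\end{theorem}

The proof compares each profile with a deviation to the greedy algorithm. The next proposition is essentially Propositions 2 and 3 of \cite{conjeaud}, with an added error term. It also holds with the players exchanged.

\begin{proposition}\label{greedy}
(a) $\Pi_A(0,0)\ge\pi_0$, and $\Pi_A(0,y)\ge\phi y$ for all $y$.

(b) For every $\alpha$ and $x_0>0$ there is $C$ such that $\Pi_A(x,y)\le-\psi x+Cy$ for all $x\ge x_0$ and all $y$.
\end{proposition}

In particular $(0,0)$ is an equilibrium. The new ingredient concerns profiles at which both rates are low. Call a period \emph{cooperative} if some algorithm plays an action other than $1$ without exploring.

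\begin{theorem}\label{rare}
There are $\alpha_0,\eps_0,\theta>0$, depending only on $K,\Delta,\gamma$, such that if $\alpha\le\alpha_0$ and $0<\eps:=\max(\eps_A,\eps_B)\le\eps_0$, then from every initial state
\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb P(\text{period $t$ is cooperative})\le\eps^{\theta/\alpha}.
\]
\end{theorem}

By symmetry, assume $\eps_A\le\eps_B=\eps$. Let $\delta=(1-\gamma)\Delta$, $\rho=\delta/8$ and $C_1=11K/\delta$. For $0<h\le\delta/(8C_1)$, let $Z_h$ be the set of states with
\[
v_A,v_B\le\delta/4,\qquad \max_{a\ne1}q_A(a)\le h,\qquad \max_{b\ne1}q_B(b)\le-C_1h .
\]
From such a state, cooperation can take hold only if many experiments of the two algorithms coincide.

\begin{lemma}\label{calm}
Let $\alpha\le h$, let $\eps$ be below a constant depending on $K$ and $\delta$, and put $T_0=\lceil\eps^{-\rho/(8\alpha)}\rceil$. From any state in $Z_h$ there is a stopping time $1\le\tau\le T_0$ such that $\mathbb P(\tau=T_0)\ge1/2$ and at most $1/\alpha$ of the first $\tau$ periods are cooperative.
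\end{lemma}

The hard part is to show that $Z_h$ is reached much faster than this. A long run of consecutive experiments by $B$ would lead there, but it has probability $\eps^{C/\alpha}$ with a constant $C$ that is far too large. The next lemma makes the constant arbitrarily small.

\begin{lemma}\label{reach}
For every $\theta>0$ there are $h,M,\alpha_1,\eps_1>0$, depending only on $\theta,K,\Delta,\gamma$, such that if $\alpha\le\alpha_1$ and $\eps\le\eps_1$, then from any state $Z_h$ is reached within $M/(\alpha\eps)$ periods with probability at least $e^{-M/\alpha}\eps^{\theta/\alpha}$.
\end{lemma}

An experiment whose date does not matter costs only a constant factor in probability. Such experiments suffice to teach $B$ to undercut a cooperating rival. Undercutting inflates $B$'s value for that action, so $B$ keeps playing it after $A$ has reacted, and this lowers $A$'s values. Experiments at prescribed dates are needed only to select among nearly tied actions and to cross a few critical levels.

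\textbf{Proof of Theorem \ref{rare}.} Apply Lemma \ref{reach} with $\theta=\rho/32$, taking $M\ge1$. Divide time into cycles. In each cycle the process first runs until it is in $Z_h$, and then runs for the time $\tau$ of Lemma \ref{calm}. Given the past, the expected number of cooperative periods in a cycle is at most
\[
n=\frac{M}{\alpha\eps}\,e^{M/\alpha}\eps^{-\theta/\alpha}+\frac1\alpha ,
\]
and the cycle lasts at least $T_0\ge\eps^{-4\theta/\alpha}$ periods with probability at least $1/2$. The expected number of cycles begun by date $T$ is therefore at most $2(T/T_0+1)$. The frequency in the theorem is at most $2n/T_0\le e^{5M/\alpha}\eps^{3\theta/\alpha-1}$. This is at most $\eps^{\theta/\alpha}$ when $\alpha\le\theta$ and $\eps^\theta\le e^{-5M}$. \qed

\textbf{Proof of Theorem \ref{main}.} Shrink the constants of Theorem \ref{rare} so that $\alpha_0\le\theta/2$ and $\eps_0\le\psi/16$. Let $0<\max(x,y)\le\eps_0$. If the algorithms played $1$ whenever they did not explore, $A$ would expect at most $\phi y-\psi x+2xy$ per period. A cooperative period adds at most $2$. Theorem \ref{rare} and Fatou's lemma give
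\begin{equation}\label{low}
\Pi_A(x,y)\le\phi y-\psi x+4\max(x,y)^2 .
\end{equation}
Adding the same bound for $B$ and using Proposition \ref{greedy}(a),
\begin{equation}\label{sum}
\Pi_A(x,y)+\Pi_B(x,y)<\phi(x+y)\le\Pi_A(0,y)+\Pi_B(x,0).
\end{equation}
So one player gains by becoming greedy, which proves the gap. By Proposition \ref{greedy}(a), the joint payoff is at least $2\pi_0$ at $(0,0)$, and at least $\phi(\eps_A+\eps_B)>\phi\eps_0$ in any other pure equilibrium. This proves (i).

For (ii), take a mixed equilibrium with mean rates $\bar x,\bar y$ in which $A$ earns $P$. Both equilibrium payoffs are nonnegative, and $P\ge\phi\bar y$. Suppose that $P$, and hence $\bar y$, is below a small constant. By Proposition \ref{greedy}(b), rates above $\eps_0$ give $A$ a negative payoff, so he does not use them. For $0<x\le\eps_0$, \eqref{low} and $\Pi_A\le1$ give $\Pi_A(x,y)\le-\psi x/2+Cy$ for all $y\in[0,1]$. Thus $A$ almost surely chooses $x\le2C\bar y/\psi$, and $\bar x$ is small too. By Proposition \ref{greedy}(b) again, $B$ does not use rates above $\eps_0$. Integrating \eqref{sum} now shows that the equilibrium is $(0,0)$, so $P\ge\pi_0$. Hence $P$ is bounded away from zero, and likewise for $B$. \qed

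One would like the gap to hold for every learning rate. It does not, even in the prisoner's dilemmas $G_0(g)$ of \cite{bm,conjeaud}. Before normalization, their payoffs are $u(C,C)=2g$, $u(C,D)=g$, $u(D,C)=2+g$ and $u(D,D)=2$, with $1<g<2$.

\begin{proposition}\label{fast}
Let $\alpha=1$ and $\gamma=0$. For every small $\eps>0$ there is $g_\eps$ such that $(\eps,\eps)$ is a strict Nash equilibrium when the one-shot game is $G_0(g_\eps)$. As $\eps\to0$, $g_\eps\to5/3$ and the collusion index tends to $0$.
\end{proposition}

The four payoffs are distinct at $g=5/3$, so $\Delta$ stays bounded away from zero along this family. No threshold $\eps_0(K,\Delta,\gamma)$ can therefore work at $\alpha=1$.

\section{More players, memory and correlation}\label{ext}

I now drop symmetry and Assumptions \ref{A1} and \ref{A2}. There are $N\ge2$ players with actions $1,\dots,K$, and $u_i(1,\dots,1)=0$. Assume that $(1,\dots,1)$ is a strict Nash equilibrium, that $u_i(K,\dots,K)>0$, and that
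\begin{equation}\label{nondeg}
u_i(1,a_{-i})\ge0,\text{ with strict inequality if some opponent plays }K.
\end{equation}
For a game in $\mathcal G$, these conditions reduce to $u(1,K)>0$, which holds in all three examples of \cite{conjeaud}.

Algorithm $i$ has its own $\alpha_i$ and $\gamma_i$, and a memory $\sigma$ consisting of the last $m_i\ge0$ action profiles. It chooses its action from the row $q_i(\sigma,\cdot)$ of its table. It updates the entry played as on the left of \eqref{upd}, with $v_i$ replaced by the largest entry in the row of the next memory. The initial tables have full support on the product of the intervals $I_a$. A law on $[0,1]^N$ is a \emph{coarse correlated equilibrium} if no player gains by replacing his random rate with a fixed one. Mixed Nash equilibria are a special case.

\begin{theorem}\label{general}
In a coarse correlated equilibrium, player $i$ earns strictly more than the competitive payoff if (a) $m_i=0$, or (b) $\gamma_i\le1/2$, or (c) the rates of all his opponents are almost surely positive.
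\end{theorem}

\begin{proof}
Let $i$ deviate to the rate $0$, fix the other rates, and drop the index $i$. It suffices to show that his payoff is positive.

I first show that the limit inferior of his average payoff is almost surely nonnegative. Let $v_t$ and $v_t'$ be the largest entries in rows $\sigma_t$ and $\sigma_{t+1}$ before the update of period $t$. They are nonnegative, since every $q(\sigma,1)$ is. The sum of all entries is bounded and changes by $\alpha[(1-\gamma)r_t+\gamma v_t'-v_t]$. Hence
\[
(1-\gamma)\sum_{t\le T}r_t=\sum_{t\le T}(v_t-\gamma v_t')+O(1).
\]
Call $t$ a \emph{loop} if $\sigma_{t+1}=\sigma_t$. Then $v_t'=v_t$ at a loop and $v_t'=v_{t+1}$ otherwise. In case (a) all periods are loops, so the right side is bounded below. In case (b) the same follows from $v_t'\le v_t+v_{t+1}$.

In case (c), a loop with $r_t\ge0$ has $v_{t+1}\ge(1-\beta)v_t$, so $v_t'\le v_{t+1}+\beta v_t$. As $\gamma(1+\beta)\le1$, it is enough to show that only finitely many loops have $r_t<0$. We may assume $m\ge1$. At a loop, the memory $\sigma$ consists of copies of the profile $\mathbf a$ being played. Suppose that $u(\mathbf a)<0$ and that this loop occurs infinitely often. At each visit to $\sigma$, with probability bounded below, the opponents repeat $\mathbf a_{-i}$ long enough to make $i$ choose another action there. By the conditional Borel--Cantelli lemma, $i$ abandons and readopts $a_i$ at $\sigma$ infinitely often, and infinitely many readoptions meet $\mathbf a_{-i}$. At a readoption, $q(\sigma,a_i)$ is at its running minimum (see (F2) in Appendix \ref{steer}). Each such meeting lowers this minimum by at least $\beta|u(\mathbf a)|$, contradicting boundedness.

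It remains to find a positive payoff on an event of positive probability. If some opponent explores, take the event that initially $q(\sigma,a)<0$ for all $\sigma$ and all $a\ne1$. Then $i$ always plays $1$, that opponent plays $K$ with positive frequency, and \eqref{nondeg} applies. If nobody explores, take the event that initially $q_j(\sigma,K)>u_j(K,\dots,K)/2>q_j(\sigma,a)$ for all $j$, $\sigma$ and $a\ne K$. Then everybody plays $K$ forever.
\end{proof}

The strict inequality in \eqref{nondeg} cannot be dropped, and it should be added to Theorem 1 of \cite{conjeaud}. The stag hunt $u(1,1)=u(1,2)=0$, $u(2,1)=-1$, $u(2,2)=1$ belongs to $\mathcal G$. Against uniform play both actions earn zero on average, so $\eps_A=\eps_B=1$ is an equilibrium with exactly competitive payoffs.

For $\gamma>1/2$, a greedy algorithm with memory no longer secures the competitive payoff against every opponent. Take $\alpha=m=1$ and a prisoner's dilemma with $u(2,1)=-1$ and $u(2,2)=R\in(1/\gamma,2)$. Let the opponent repeat $1,1,2$, starting from memory $(2,2)$. Give defection the Q-value $0$. Give cooperation the Q-value $W=(\gamma R-1)/(1-\gamma^2)>0$ at memory $(2,2)$ and $R+\gamma W$ at memory $(2,1)$. These Q-values recur every three periods, and the algorithm cooperates forever. It earns $(R-2)/3<0$.

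\section{Conclusion}\label{conc}

In the games of Section \ref{eq}, slowly learning algorithms are nearly competitive when exploration is low and positive. The players never choose such profiles in equilibrium, and this is what keeps collusion bounded away from zero.

The bound has three limitations. The constants $\alpha_0$ and $\eps_0$ are not computed, and the proof would give very small ones. The bound for mixed equilibria and for individual payoffs may depend on $\alpha$. Finally, I have not determined whether Theorem \ref{main} holds without Assumptions \ref{A1} and \ref{A2}; logit Bertrand competition is the most interesting open case. Theorem \ref{general} leaves open the case of a player with memory and $\gamma>1/2$ whose opponents may be greedy.

\appendix
\section*{Appendices}

\section{Omitted proofs}

\textbf{Proof of Proposition \ref{greedy}.} The sum of the values of a greedy algorithm changes by $\beta(r_t-v_t)\le\beta r_t$ in period $t$. Its long-run average payoff is therefore nonnegative on every path. On the event defining $\pi_0$, two greedy algorithms play $K$ forever. Hence $\Pi_A(0,0)\ge\pi_0$.

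Now consider an algorithm whose opponent explores at a rate of at least $x_0$. I claim that, until its next exploration, the expected number of its plays of actions $a\ne1$ is bounded by a constant $C(\alpha,x_0)$. Each greedy play of such an action against $1$ lowers its value by at least $\beta\Delta$. A run of consecutive plays of $a$ thus ends if the opponent plays $1$ for $\lceil1/(\beta\Delta)\rceil+1$ periods, so it has bounded expected length. Each run also starts against action $1$ with probability at least $x_0/K$. By (F2) below, this lowers the running minimum of the value by at least $\beta\Delta$, which can happen at most $2K/(\beta\Delta)$ times. The expected number of runs is therefore bounded, and the claim follows.

At $(0,y)$ with $y>0$, $A$ almost surely plays $1$ from some date on. He earns $\phi$ on average when $B$ explores, and at least $0$ otherwise. This gives (a). At $(x,y)$ with $x\ge x_0$, $B$ plays actions other than $1$ at most $C(1+yT)$ times in expectation by date $T$. Against action $1$, $A$'s choice would earn at most $-\psi x$ in expectation. Fatou's lemma gives (b). \qed

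\textbf{Proof of Lemma \ref{calm}.} Fix a player and an action $a$. Let $\xi_l$ indicate that the opponent explores at the player's $l$-th play of $a$. These variables, extended by independent copies if necessary, are i.i.d.\ with mean at most $\eps$. Put $\lambda=\beta$ if $a=1$ and $\lambda=\alpha$ otherwise. After the $j$-th play, consider the inequality
\begin{equation}\label{sparse}
\sum_{l\le j}(1-\lambda)^{j-l}\xi_l\le\rho W_j,\qquad
W_j=\frac{1-(1-\lambda)^j}{\lambda}\ge\frac{\min(j,1/\alpha)}2 .
\end{equation}
Let $\tau$ be the first period in which one of these inequalities fails, capped at $T_0$. Since $\mathbb E\,\eps^{-w\xi_l}\le e^w$ for $w\in[0,1]$, \eqref{sparse} fails with probability at most $(e\eps^\rho)^{W_j}\le\eps^{\rho W_j/2}$. For small $\eps$,
\[
\mathbb P(\tau<T_0)\le2K\Big(\sum_{j\ge1}\eps^{\rho j/4}+T_0\,\eps^{\rho/(4\alpha)}\Big)\le\frac12 .
\]
Put $n=5Kh/(\delta\alpha)\le\delta/(16\alpha)$. I show by induction that up to period $\tau$, $v_A,v_B\le\delta/2$, $B$ never plays an action other than $1$ greedily, and $A$ does so at most $n$ times.

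Let $\chi$ indicate that the opponent's action is not $1$. For $a\ne1$, the bracket in \eqref{upd} is at most $-\delta/2+2\chi$. By \eqref{sparse}, after $j$ plays of $a$ and with $p=(1-\alpha)^j$,
\[
q_A(a)\le ph-(1-p)\frac\delta4,\qquad
q_B(a)\le-pC_1h-(1-p)\frac\delta4+2\alpha n .
\]
The second bound is negative, because $2\alpha n<C_1h\le\delta/8$. The first is negative once $j>4h/(\delta\alpha)$, which allows at most $n$ greedy plays in total.

For either player, the values of actions $a\neq1$ thus stay below $\delta/4$. By \eqref{upd}, a play of action $1$ changes $Y=(q_i(1)-\delta/4)^+$ to at most $(1-\beta)Y+\beta\chi$. By \eqref{sparse}, $Y\le\rho+\beta n\le\delta/4$. So $v_i\le\delta/2$, which completes the induction. \qed

\textbf{Proof of Proposition \ref{fast}.} Let $x=\eps_A/2$ and $y=\eps_B/2$ be the probabilities of a \emph{mutation}, that is, of playing the non-greedy action. Each Q-value is the last payoff of its action, so for $x,y>0$ the process is eventually a Markov chain on 16 states. An algorithm prefers $C$ exactly when $(Q(C),Q(D))=(2g,2)$.

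Let $O$ be the state in which both algorithms have $(g,2)$, and $M$ the state in which both have $(2g,2)$. Direct inspection gives three facts.
\begin{itemize}
\item Without mutations, $O$ and $M$ are absorbing and every state leads to one of them.
\item A single mutation leads from $O$ back to $O$, and from $M$ to $O$. If $A$ mutates, play is $CD,DD$ in the first case and $DC,DD,CD,DD$ in the second.
\item From $O$, nobody prefers $C$ until $CC$ has been played, and the first such play needs simultaneous mutations.
\end{itemize}
In a finite chain with one closed class, the stationary probability of a state is proportional to the sum, over spanning trees directed to that state, of the products of their transition probabilities \cite[Chapter 6]{fw}. By the three facts, the stationary probability that $i$ prefers $C$ is $xyN_i/D$, for polynomials with $N_i(0,0)=1$ and $D=x+y+O((x+y)^2)$. Moreover $D>0$ on $[0,1/2]^2\setminus\{0\}$, so $D\ge c(x+y)$ there.

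If $f_i$ is the frequency with which $i$ cooperates, $A$'s payoff in excess of $2$ is
\[
F(x,y)=gf_B-(2-g)f_A=gy-(2-g)x+\frac{xyN(x,y,g)}{D(x,y)},
\]
where $N$ is a polynomial with $N(0,0,g)=2g-2$. The formula also holds at $x=0$, where both algorithms eventually prefer defection. For $g$ near $5/3$, there is a constant $R>1$ such that $F<0$ whenever $x\ge Ry$. For $r\in[0,R]$, the function $F(ry,y)/y$ extends smoothly to $y=0$, where it equals
\[
g-(2-g)r+(2g-2)\frac r{1+r}.
\]
This has a negative second derivative in $r$, and its first derivative at $r=1$ is $(3g-5)/2$. By the implicit function theorem, for small $y$ there is $g$, tending to $5/3$, such that $r=1$ is the unique maximizer on $[0,R]$. Since $F(y,y)=2y+o(y)>0$, $x=y$ is the unique best response, and the collusion index is $O(y)$. \qed

\section{Proof of Lemma \ref{reach}}\label{steer}

Throughout, $\alpha$ is taken small after all other constants have been chosen.

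\subsection{Plans}

A \emph{plan} demands, as a function of the past, one of three \emph{moves}. Algorithm $A$ does not explore in any of them.
\begin{itemize}
\item A \emph{free period}: $B$ does not explore.
\item A \emph{forced period}: $B$ explores and draws the action named by the plan.
\item A \emph{wait for $b$}: $B$ does not explore for at least $L$ and fewer than $\lfloor1/\eps\rfloor$ periods, then explores and draws $b$. The plan does not control the length of a wait, but may break it off.
\end{itemize}
Here $L$ is a constant. In free and forced periods the plan also breaks ties, by default in favor of the action last played.

If $\eps\le1/(4L)$, a demand for a free period or a wait is met with conditional probability at least some $p(K)>0$. A demand for a forced period is met with probability at least $p(K)\eps$. It therefore suffices to find a plan that always reaches $Z_h$ in $O(1/\alpha)$ moves, of which at most $\theta/\alpha$ are forced.

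Let $s_i$ be the second largest value of algorithm $i$, and call $v_i-s_i$ its \emph{lead}. Over any interval in which the algorithm does not explore, three facts hold.
\begin{itemize}
\item[(F1)] A value moves by at most $2\beta$ per period, and $s_i$ never rises.
\item[(F2)] When the algorithm changes action, each value is at its running minimum. Each action already played in the interval is then within $2\beta$ of the top.
\item[(F3)] Against a constant action, values can only fall until some payoff exceeds $v_i$. From then on, the same action is played and its value rises; call this the \emph{final run}. The total variation of the values is at most $2K+2$.
\end{itemize}
(F1) and (F3) follow directly from \eqref{upd}. For (F2), note that while an action is being played its value is at least $s_i$, and the other values are constant. It is abandoned at a value in $[s_i-2\beta,s_i]$. Induction and (F1) give both statements.

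\subsection{Reduction to one stage}

Let $U$ consist of all payoffs and of $A$'s $K$ starting values. Fix small $h>0$ and $0<d\le\Delta$. As long as $v_A>h$, the plan proceeds as follows.

If $v_A$ is at distance less than $d$ from $U$, it forces action $1$. This lowers the value that $A$ plays by at least $\beta h$. Otherwise $v_A\in[z_-+d,z_+-d]$ for consecutive points $0\le z_-<z_+$ of $U$. The plan then runs a \emph{stage}, which ends as soon as $v_A<z_-+d$.

\begin{lemma}\label{stage}
For all $d,\theta'>0$ there are $L$ and $M'$ such that, for small $\alpha$, a stage can be completed in $M'/\alpha$ moves, of which at most $\theta'/\alpha$ are forced.
\end{lemma}

The value $v_A$ does not rise from one decision to the next. So there are at most $|U|\le K^2+K$ stages, and at most $|U|K(2d/(\beta h)+1)$ forced periods between them.

Once $v_A\le h$, put $H=\frac18\log(1/h)$ and finish in three steps. Here $C$ does not depend on $h$.
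\begin{enumerate}
\item Force $1$ until action $1$ is greedy for $A$. Then let $A$ play $1$ and force $K$ until $q_A(1)\ge\sqrt h$. This takes at most $C\sqrt h/\alpha$ periods. Action $1$ never pays less than $0$, and $A$'s other values are at most $h$. So $A$ plays $1$ for the next $2H/\beta$ periods, whatever $B$ does.
\item Use free periods, and let $\chi_t$ indicate that $B$ does not play $1$. In period $t$, the sum of $B$'s values falls by at least $\beta(v_B+\Delta\chi_t)$, and $v_A$ increases by at most $\beta(\chi_t-v_A)$. Thus $\beta\sum_t(v_A+v_B)\le C$. Within $H/\beta$ periods, $v_A+v_B\le C/H$.
\item Force each $b\ne1$ until $q_B(b)\le-C_1h$. Each such period lowers $q_B(b)$ by at least $\alpha\delta/2$. This step therefore takes at most $C/(H\alpha)$ periods and raises $v_A$ by at most $C/H$.
\end{enumerate}
For small $h$ the state is now in $Z_h$. Choosing $h$, then $d$, then $\theta'$ small keeps the number of forced periods below $\theta/\alpha$. This proves Lemma \ref{reach}, given Lemma \ref{stage}.

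\subsection{Proof of Lemma \ref{stage}}

Positive constants $c,C$ now depend only on $K,\Delta,\gamma,d$. Every assertion is understood to hold unless the stage ends first.

Write profiles with $A$'s action first. Call $(a,b)$ \emph{good} if $u(a,b)\ge z_+$ and \emph{bad} if $u(a,b)\le z_-$. Every profile is one or the other. A bad period lowers the value that $A$ plays by at least $\beta d$. A good period moves it toward a point at or above $z_+$, and raises it by at least $\beta d/2$ if it is at most $z_+-d/2$.

A \emph{spell} is a maximal run of periods in which $A$ plays the same action. By (F1), a spell starts at a value of at most $z_+-d$. It can end only in a bad period, at a value no higher than the starting one.

\textbf{Step 1: the default rule.} Let $\kappa=d\Delta/(200K)$ and $L=\lceil32/d\rceil$. The default rule uses free periods, except when the coming profile $(a,b_0)$ is good, $v_A\ge z_+-d/2$, and $z:=u(b_0,a)$ is within $\kappa$ of $v_B$. It then runs a \emph{campaign}.

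Since $u(a,b_0)\ge z_+>0$, Assumption \ref{A1} says that some action pays more than $z$ against $a$. Among such actions, let the \emph{target} $b_1$ be one of highest value. The campaign repeats waits for $b_1$, breaks off as soon as $b_1$ is greedy, and lets $B$ play it.

\begin{claim}\label{c1}
Under the default rule, a spell ends within $C/\alpha$ moves. If it contains a campaign, it ends with $B$ holding a lead of at least $\ell_0=d\Delta/32$ on the last target. That target is bad with $A$'s action, and all earlier targets are good.
\end{claim}

\begin{proof}
Consider first a stretch of free periods in a spell on $a$. Call a period \emph{slow} if $B$'s payoff is within $\kappa$ of $v_B$. Such a payoff is nonnegative, because $v_B\ge0$ and $\kappa<\Delta$. By (F3), at most $C/\beta$ periods are not slow. Since $v_B$ first falls and then rises, the stretch splits into at most $2K$ intervals in each of which all slow periods give $B$ the same payoff. By Assumption \ref{A2}, those periods are all bad or all good. In the first case each lowers $v_A$ by at least $\beta d$. In the second, each raises it by at least $\beta d/2$, since no campaign was started. As $v_A$ is bounded, the stretch has at most $C/\beta$ periods.

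Now consider a campaign, for as long as $A$ plays $a$. The value $q_B(b_0)$ stays within $\kappa$ of $z$, and so does $v_B$ until $b_1$ reaches the top. Until then, no action paying more than $z$ is played greedily. By Assumption \ref{A2}, only $b_0$ pays exactly $z$. An action paying less loses at least $\beta\Delta/2$ per greedy play, so there are at most $K(4\kappa/(\beta\Delta)+1)$ such plays.

The value $q_A(a)$ is a geometrically weighted average of its starting value and of $A$'s payoffs. The experiments are at least $L$ periods apart, so their total weight is at most $\beta/(1-(1-\beta)^L)\le\beta+1/L$. Hence, throughout the campaign,
\[
q_A(a)\ge z_+-\frac d2-\frac{8K\kappa}\Delta-2K\beta-2\Big(\beta+\frac1L\Big)\ge z_+-\frac{3d}4 ,
\]
and $A$ does keep playing $a$. By \eqref{upd}, each experiment raises $q_B(b_1)$ by at least $\beta\Delta/2$. So the campaign takes at most $C/\beta$ waits.

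At its end $u(b_1,a)-v_B\ge\Delta/2$, so $B$ begins a final run on $b_1$. If $(a,b_1)$ is good, the spell cannot end, and another campaign follows with a better target. This happens at most $K$ times. If $(a,b_1)$ is bad, the spell ends after at least $d/(8\beta)$ further periods. In that time $q_B(b_1)$ gains at least $\frac\Delta2(1-e^{-d/8})\ge\ell_0$.
\end{proof}

\textbf{Step 2: $B$ acquires a lead.} Play might cycle rapidly without ever starting a campaign. The next claim deals with this possibility.

\begin{claim}\label{c2}
There is a constant $\ell\in(0,\ell_0]$ such that, under the default rule, within $C/\alpha$ moves some spell ends with $B$ holding a lead of at least $\ell$.
\end{claim}

\begin{proof}
Let $4\beta\le\ell$. Consider consecutive spells that begin and end with $B$'s lead below $\ell$. They contain no campaign, and by (F3) the lead is below $\ell$ throughout. Group them into \emph{windows} of between $1/\beta$ and $C/\beta$ periods. The running minima of all $2K$ values, and $s_B$, are bounded and nonincreasing. So in all but $C/\ell$ windows they fall by at most $\ell$ in total. Call these windows \emph{quiet}. It suffices to show that there is no quiet window when $\ell$ is small.

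In a quiet window, $v_B$ stays in an interval of length $2\ell$, and each value of $B$ stays in an interval of length $3\ell$. By (F2), the net change in each value of $A$ is at most $\ell$. Call a profile \emph{up} or \emph{down} if $B$'s payoff lies more than $\Delta/3$ above or below the interval containing $v_B$, and \emph{level} otherwise. For small $\ell$, all level profiles give $B$ the same nonnegative payoff. By Assumption \ref{A2}, if one of them is good, they all have the same action of $B$. Three observations follow.

First, no good up profile is played, since it would be repeated until a campaign began.

Second, at most $C\ell/\beta$ periods are bad and down. At the start of a run of such a profile, some player has just changed action. By (F2), each period of the run lowers one of his running minima by at least $c\beta$.

Third, $v_A\le z_+-d/2$ throughout. Indeed, by (F3) each spell has at most $C\ell/\beta$ up or down periods, and its level periods are all good or all bad. To rise above $z_+-d/2$ and come back would take at least $d/(4\beta)$ good periods and as many bad ones.

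Suppose that quiet windows exist along a sequence with $\ell\to0$; the game and the stage may vary along it. Pass to a subsequence on which the classification of profiles is fixed and their frequencies converge. Let $\Sigma$ be the support of the limit. It contains no good up profile and no bad down profile. Windows last at least $1/\beta$ periods and net changes in values are $O(\ell)$. Therefore:
\begin{itemize}
\item each action of $A$ in $\Sigma$ occurs there in both a good and a bad profile (this uses the third observation);
\item no action of $B$ in $\Sigma$ occurs only in up profiles, or only in down profiles.
\end{itemize}
Let $\underline b$ be the smallest action of $B$ in $\Sigma$. By the first point and monotonicity, all its profiles in $\Sigma$ are bad. None of them is down, so one is level. A good level profile would then also have action $\underline b$, so $\Sigma$ contains none. Thus every good profile in $\Sigma$ is down.

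Let $\bar a$ be the largest action of $A$ in $\Sigma$, and let $(\bar a,b)\in\Sigma$ be good, hence down. By monotonicity, every $(a,b)\in\Sigma$ is down. This contradicts the second point.
\end{proof}

\textbf{Step 3: turning leads into progress.} Let $S$ be the set of $A$'s actions whose value exceeds $z_-$ at the start of the stage. No other action is played during the stage. These values are not in $U$, so the actions in $S$ have been played before. By (F2), they are all within $2\beta$ of the top whenever a spell ends.

Call an action of $B$ \emph{low} if it is bad with every $a\in S$, and \emph{high} otherwise. Action $1$ is low. If high actions exist, choose $a^*\in S$ that is good with the smallest of them. By monotonicity, $(a^*,b)$ is good exactly when $b$ is high.

Let $\Lambda$ be the sum of $A$'s running minima. Suppose that a spell ends with $B$ holding a lead $x\ge4\beta$ on a low action. The next $\lfloor x/(2\beta)\rfloor$ free periods are then bad, and by (F2) they lower $\Lambda$ by at least $dx/4$. Call this \emph{cashing} the lead.

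Fix a small $\eta>0$; the constants $c,C$ do not depend on it. The stage is played in \emph{rounds}. A round follows the default rule until a spell ends with $B$ holding a lead of at least $\ell$. If the lead is on a low action, it is cashed and the round ends.

Otherwise the plan forces action $1$ until $a^*$ is greedy for $A$. This takes at most $C$ periods, so $B$ keeps a lead of $\ell/2$. The plan lets $A$ play $a^*$, follows the default rule to the end of that spell, and cashes any lead of at least $4\beta$, which ends the round.

There is one exception to the default rule in this spell. Suppose that no campaign has started in it by the first time $B$ is about to play a low action. By then $q_A(a^*)$ has risen by at least $d\ell/16$, and some high action is within $2\beta$ of $B$'s top. At that moment there are three cases.
\begin{enumerate}
\item $v_B$ is at distance more than $\eta$ from every payoff. The plan does nothing.
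\item $v_B$ is within $\eta$ of a payoff $z$, and some $b$ has $q_B(b)>z-2\eta$ and $u(b,a^*)>z$. The plan forces $b$ until it is greedy and lets $B$ play it.
\item $v_B$ is within $\eta$ of a payoff $z$, and there is no such $b$. The plan forces each $b$ with $u(b,a^*)<z$ until $q_B(b)\le z-2\eta$.
\end{enumerate}
By \eqref{upd}, for small $\eta$ each of these forced periods moves the value by at least $\beta\Delta/2$ in the intended direction. There are thus at most $C\eta/\beta$ of them. Afterwards, at least $c/\beta$ plays of low actions are still needed to end the spell. By Claims \ref{c1} and \ref{c2}, a round takes at most $C/\alpha$ moves.

It remains to count rounds. Call a round \emph{large} if its first lead is on a low action, or if its spell on $a^*$ contains a campaign, or if case 2 occurs. A large round cashes a lead of at least $c$. For a campaign this is Claim \ref{c1}. In case 2 without a campaign, $B$ makes a final run of at least $c/\beta$ periods on a low action, starting at least $\Delta/2$ below its payoff. Since $\Lambda$ is bounded and nonincreasing, there are at most $C$ large rounds.

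Call the other rounds \emph{small}. For a low action $b$, put
\[
r(b)=\min\Big\{q_B(b),\ \max_{b'\text{ high}}q_B(b')\Big\}.
\]
Greedy play does not raise $r(b)$, and neither does case 3. By Claim \ref{c1}, every campaign in a small round has a high target. It starts with a high action on top and raises no low value, so it does not raise $r(b)$ either. Only the forced periods that select $a^*$ can do so, by at most $C\alpha$ per round.

Each small round lowers $\Lambda+\sum_{b\text{ low}}r(b)$ by at least $c\eta$. In case 3, $\max_b r(b)$ is at least $z-\eta-2\beta$ before the forced periods. The actions left above $z-2\eta$ afterwards all pay $z$ against $a^*$. By Assumption \ref{A2}, they cannot include both a high and a low action. So afterwards $\max_b r(b)\le z-2\eta$.

In case 1, the low values have total variation at least $c\eta$ in the rest of the spell. Indeed, each low play moves a value by at least $\beta\eta/2$ until $v_B$ has moved by $\eta/2$. If $v_B$ falls that far, so has the low value that was on top. If it rises that far, it does so in the final run, which is on a low action because the spell ends in a bad period. Hence either the final run produces a lead of at least $c\eta$, which is cashed, or the low values fall by at least $c\eta$ before it. In the latter case $\sum_b r(b)$ falls by at least $c\eta-2K\beta$.

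The quantity $\Lambda+\sum_b r(b)$ is bounded and there are at most $C$ large rounds, so there are at most $C/\eta$ rounds in all. The total upward drift of the $r(b)$ in small rounds is then at most $C\alpha/\eta<\eta/2$. Consequently, between two large rounds, case 3 occurs at most once for each payoff $z$. Cases 2 and 3 therefore occur at most $C$ times in the stage.

The stage thus takes at most $C/(\eta\alpha)$ moves, of which at most $C\eta/\alpha+C/\eta$ are forced. Taking $\eta$ small, and then $\alpha$ small, proves Lemma \ref{stage}. \qed

\begin{thebibliography}{99}
\bibitem{bm} Banchio, M., and Mantegazza, G. Artificial intelligence and spontaneous collusion. arXiv:2202.05946, 2022.
\bibitem{bertrand} Bertrand, Q., Duque, J., Calvano, E., and Gidel, G. Self-play Q-learners can provably collude in the iterated prisoner's dilemma. arXiv:2312.08484, 2023.
\bibitem{calvano} Calvano, E., Calzolari, G., Denicol\`o, V., and Pastorello, S. Artificial intelligence, algorithmic pricing, and collusion. \emph{American Economic Review} 110 (2020), 3267--3297.
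\bibitem{carissimo} Carissimo, C., Falniowski, F., Rahimi, S., and Nax, H. Algorithmic collusion is algorithm orchestration. arXiv:2508.14766, 2025.
\bibitem{compte} Compte, O. Q-based equilibria. arXiv:2304.12647, 2023.
\bibitem{conjeaud} Conjeaud, I. Algorithmic collusion with endogenous exploration. arXiv:2312.02644, 2023.
\bibitem{dolgopolov} Dolgopolov, A. Reinforcement learning in a prisoner's dilemma. \emph{Games and Economic Behavior} 144 (2024), 84--103.
\bibitem{ellison} Ellison, G. Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution. \emph{Review of Economic Studies} 67 (2000), 17--45.
\bibitem{fw} Freidlin, M., and Wentzell, A. \emph{Random Perturbations of Dynamical Systems}. Springer, 1984.
\bibitem{liu} Liu, H., Xu, Z., and Zhao, W. Memory-based algorithmic collusion. arXiv:2612.18408, 2026.
\bibitem{luo} Luo, Y., Schoepflin, D., and Wang, X. Algorithmic collusion at test time: A meta-game design and evaluation. arXiv:2602.17203, 2026.
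\bibitem{sv} Sarin, R., and Vahid, F. Payoff assessments without probabilities: A simple dynamic model of choice. \emph{Games and Economic Behavior} 28 (1999), 294--309.
\bibitem{wk} Waltman, L., and Kaymak, U. A theoretical analysis of cooperative behavior in multi-agent Q-learning. \emph{IEEE Symposium on Approximate Dynamic Programming and Reinforcement Learning}, 2007.
\bibitem{xz} Xu, Z., and Zhao, W. Memoryless algorithmic collusion: Sure to fail, slow to fall. arXiv:2409.01147, version of August 2026.
\end{thebibliography}

\end{document}
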